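\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}

\title{On the number of $K_4$-saturating edges: a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-edge of a $K_4$-free graph is \emph{$K_4$-saturating} if its two ends have a pair of adjacent common neighbors. Balogh and Liu proved that the least number of such non-edges in a $K_4$-free graph with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges is $\frac{2n^2}{33}+O(n)$. We give a short proof by repeatedly deleting a triangle that shares an edge with the fewest other triangles. This rule replaces the maximum packing, the averaging, and the structural case analysis or switching argument of the earlier proofs. We also recover the exact lower bound of Balogh and Liu, with a necessary correction of $\frac{2}{33}$ for two residues of $n$ modulo $33$.
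\end{abstract}

\section{Introduction}
All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, and $N(uv)$ for the set of common neighbors of $u$ and $v$ in $G$.

By Mantel's theorem~\cite{Mantel}, a triangle-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges. One further edge forces much more than one triangle: Rademacher (see~\cite{E-R}) showed that it forces $\lfloor n/2\rfloor$ of them. This note concerns another quantity that jumps at the same threshold.

Two non-adjacent vertices of a $K_4$-free graph $G$ form a \emph{$K_4$-saturating edge}, or simply a \emph{saturating edge}, if joining them produces a $K_4$. Let $f(G)$ count these pairs, and let $f(n,e)$ be the least value of $f(G)$ over $K_4$-free graphs with $n$ vertices and $e$ edges. Bipartite graphs have no saturating edges, so $f(n,\lfloor n^2/4\rfloor)=0$. For the next value, Erd\H{o}s and Tuza made the following prediction.

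\begin{conj}[Erd\H{o}s--Tuza~\cite{E-conj}]
$f(n,\lfloor n^2/4\rfloor+1)=(1+o(1))\,n^2/16$.
\end{conj}

Balogh and Liu found that the true constant is slightly smaller.

\begin{theorem}[Balogh--Liu~\cite{BL}]\label{main}
For $n\ge 73$,
$$f(n,\lfloor n^2/4\rfloor+1)=\frac{2n^2}{33}+O(n).$$
\end{theorem}

He, Ma, Ma and Ye~\cite{HMMY} extended this to larger cliques, and Wang, Yang and Zheng~\cite{WYZ} to all edge densities. Our aim is a simpler proof of Theorem~\ref{main}, using no outside result except Mantel's theorem. As in~\cite{BL}, the lower bound comes in a more precise form.

\begin{theorem}\label{sharp}
Let $n\ge 50$. If a $K_4$-free graph $G$ has $n$ vertices, at least $\lfloor n^2/4\rfloor$ edges and at least one triangle, then
$$f(G)\ge \frac{2n^2}{33}-\frac{3n}{11}-\varepsilon_n,$$
where $\varepsilon_n=\frac{2}{33}$ if $n\equiv 25$ or $29 \pmod{33}$, and $\varepsilon_n=0$ otherwise. The bound is attained whenever $n\equiv 0$, $25$ or $29\pmod{33}$.
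\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A graph with $\lfloor n^2/4\rfloor+1$ edges has a triangle, so Theorem~\ref{sharp} gives the lower bound. Section~\ref{upper} gives the upper bound.
\end{proof}

\noindent\textbf{Remarks.} (i) The proofs in~\cite{BL,HMMY,WYZ} take a maximum family of disjoint triangles, bound the number of edges that it spans, and average to find a member sending many edges to the rest of the graph. They then need one edge of that particular triangle to have no common neighbor in the rest. Balogh and Liu treat the failure of this condition by a separate structural estimate and a second optimization. He, Ma, Ma and Ye instead impose a second extremal condition on the family and prove a switching lemma, which lets them pass to another triangle. The shortest account of that argument known to us is~\cite[Section~3]{WYZ}.

Here the triangles are deleted greedily, in the way that vertices of minimum degree are deleted in a degeneracy ordering. As a result, \emph{every} triangle still present at the last step is good enough, and we are free to pick a convenient one. This observation, Lemma~\ref{greedy}(ii), is the new ingredient.

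\medskip

\noindent (ii) The other ingredients are borrowed, and are proved in full below. The graphs of Section~\ref{upper}, the counts in Lemma~\ref{greedy}(i) and~(iii), and the final quadratic are from~\cite{BL}. The idea of emptying a common neighborhood by taking a clique with as many vertices as possible in the remainder is from~\cite{HMMY}.

\medskip

\noindent (iii) The arXiv version of~\cite{BL} states the bound of Theorem~\ref{sharp} for $n\ge73$ without the term $\varepsilon_n$. That term is needed. For example, the graph $H(124,30,8)$ defined below has $124^2/4$ edges and $898$ saturating edges, whereas $\frac{2n^2}{33}-\frac{3n}{11}=898+\frac{2}{33}$ at $n=124$. Theorem~\ref{main} is not affected.

\medskip

Section~\ref{upper} contains the examples for both theorems, and Section~\ref{lower} contains the proof of the lower bound.

\section{Upper bound constructions}\label{upper}
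Let $a,c$ be positive integers with $2a+c\le n$. Take a balanced complete bipartite graph on $n-c$ vertices and mark $a$ vertices on each side. Add $c$ new vertices, each adjacent exactly to the $2a$ marked ones. The resulting graph $H=H(n,a,c)$ is tripartite, hence $K_4$-free.

All triangles of $H$ lie in the copy of $K_{a,a,c}$ formed by the marked and the new vertices. Each end of a saturating edge lies in a triangle, so the saturating edges of $H$ are exactly the non-edges of this copy. Therefore
\begin{equation}\label{H}
f(H)=2\binom a2+\binom c2,\qquad
e(H)=\left\lfloor\frac{(n-c)^2}{4}\right\rfloor+2ac=\left\lfloor\frac{n^2+c(8a+c-2n)}{4}\right\rfloor .
\end{equation}

\noindent\textbf{Construction for Theorem~\ref{main}.} Take $a=\lfloor 8n/33\rfloor$ and $c=2n+1-8a$, so that $\frac{2n}{33}+1\le c<\frac{2n}{33}+9$. For $n\ge73$ we have $c\ge4$ and $2a+c\le n$. By~\eqref{H}, $e(H)\ge\lfloor n^2/4\rfloor+1$ and $f(H)=\frac{2n^2}{33}+O(n)$. Now delete the surplus edges. Since $H$ is $K_4$-free, this creates no new saturating edge.

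\medskip

\noindent\textbf{Construction for Theorem~\ref{sharp}.} Let $(n,a,c)$ be one of
$$(33j,\ 8j,\ 2j),\qquad (33j+25,\ 8j+6,\ 2j+2),\qquad (33j+29,\ 8j+7,\ 2j+2),$$
where $j\ge1$. In each case $8a+c=2n$, so $e(H)=\lfloor n^2/4\rfloor$. The respective values of $f(H)$ are $66j^2-9j$, $66j^2+91j+31$ and $66j^2+107j+43$, and each equals $\frac{2n^2}{33}-\frac{3n}{11}-\varepsilon_n$.

\section{Proof of Theorem~\ref{sharp}}\label{lower}
Let $G$ be a $K_4$-free graph on $n$ vertices that contains a triangle. A \emph{page} of a triangle $T$ is a vertex outside $T$ with two neighbors in $T$. No vertex has three neighbors in $T$, and each page forms a saturating edge with its non-neighbor in $T$.

Set $G_0=G$. As long as $G_{i-1}$ contains a triangle, choose a triangle $T_i$ of $G_{i-1}$ with the \emph{fewest} pages in $G_{i-1}$, call this number of pages $p_i$, and put $G_i=G_{i-1}-V(T_i)$. The process stops after $k$ steps, where $1\le k\le n/3$, with a triangle-free graph $G_k$. Write $R=V(G_k)$ and $P=p_1+\dots+p_k$.

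Among the triangles of $G_{k-1}$, let $T=xyz$ be one with the most vertices in $R$. It does not lie inside $R$, so we may assume that $z\notin R$. Then $x$ and $y$ have no common neighbor $w\in R$, since $xyw$ would have more vertices in $R$ than $T$ does. Hence the vertices of $R$ with two neighbors in $T$ are those of the two disjoint sets
$$A=N(xz)\cap R\qquad\text{and}\qquad B=N(yz)\cap R.$$
(We allow $y\in A$ and $x\in B$.) Put $s=|A|+|B|$.

\begin{lemma}\label{greedy}
The numbers $k$, $P$ and $s$ satisfy
\begin{enumerate}
\item[\rm(i)] $e(G)\le \lfloor (n-3k)^2/4\rfloor+kn-3\binom k2+P$,
\item[\rm(ii)] $P\le ks+3\binom k2$,
\item[\rm(iii)] $f(G)\ge P+s(s-2)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Step $i$ deletes at most $3+(n-3i)+p_i$ edges. Sum over $i$ and apply Mantel's theorem to $G_k$.

(ii) Fix $i\le k$. The graph $G_{i-1}$ contains $T$ and has $3(k-i+1)$ vertices outside $R$. So at most $s+3(k-i+1)$ of its vertices have two neighbors in $T$, and three of these are $x$, $y$ and $z$. Thus $T$ has at most $s+3(k-i)$ pages in $G_{i-1}$. By the choice of $T_i$, we get $p_i\le s+3(k-i)$. Sum over $i$.

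(iii) For each $i$, the pages of $T_i$ give $p_i$ saturating edges between $T_i$ and $G_i$. These $P$ pairs are distinct, and none lies inside $R$. Every pair inside $A$ or inside $B$ is also saturating, which gives $\binom{|A|}2+\binom{|B|}2\ge s(s-2)/4$ more.
\end{proof}

The rest is arithmetic.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\sigma=(2n-9k)/4$, and suppose first that $e(G)\ge n^2/4$. Parts (i) and (ii) of the lemma give
\begin{equation}\label{sandwich}
k\sigma+3\binom k2\le P\le ks+3\binom k2 .
\end{equation}
Hence $s\ge\sigma$ and $P\ge\varphi(k)$, where $\varphi(k)=k(2n-6-3k)/4$ is the left side of~\eqref{sandwich}. If $k\ge n/6$, then, since $\varphi$ is concave,
\begin{equation}\label{large}
f(G)\ge P\ge\min\{\varphi(n/6),\varphi(n/3)\}=\frac{n^2}{16}-\frac n4>\frac{2n^2}{33}-\frac{3n}{11}+1 .
\end{equation}
If $k<n/6$, then $s\ge\sigma>n/8>3$. Writing $r=33k-2n-12$, we obtain from (iii) that
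\begin{equation}\label{square}
f(G)\ge\varphi(k)+\frac{\sigma(\sigma-2)}4=\frac{2n^2}{33}-\frac{3n}{11}+\frac{r^2-144}{33\cdot64}.
\end{equation}
This already proves the lower bound in Theorem~\ref{main}. For the exact statement, it remains to deal with the floor and the constant term.

\medskip

\noindent\emph{The floor.} Suppose that $n$ is odd and $e(G)=(n^2-1)/4$. If $k$ is even, then $n-3k$ is odd, the floor in (i) makes up the missing $\frac14$, and nothing changes. If $k$ is odd, the left side of~\eqref{sandwich} drops by $\frac14$, so
$$P\ge\varphi(k)-\tfrac14\qquad\text{and}\qquad 4s-4\sigma\ge-1/k.$$
For $k\ge n/6$, the slack in~\eqref{large} absorbs the loss. For $3\le k<n/6$, the integer $4s-4\sigma$ is odd and greater than $-1$, so $s\ge\sigma+\frac14$. Then $s(s-2)/4$ exceeds $\sigma(\sigma-2)/4$ by at least $(2\sigma-\frac74)/16>\frac14$, and~\eqref{square} still holds. For $k=1$ we have $s\ge P\ge(n-5)/2$, so (iii) and $n\ge51$ give
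$$f(G)\ge\frac{(n-1)(n-5)}{16}=\frac{2n^2}{33}-\frac{3n}{11}+\frac{n^2-54n+165}{528}>\frac{2n^2}{33}-\frac{3n}{11}.$$

\noindent\emph{The constant term.} We may now assume~\eqref{square}. In terms of the integer $d=33f(G)-2n^2+9n$, it says that $r^2\le144+64d$, so $d\ge-2$. Moreover,
$$r^2\equiv(2n+12)^2\equiv12-2d\pmod{33}.$$
If $d=-1$, then $r^2\equiv2\pmod3$, which is impossible. If $d=-2$, then $r^2\le16$ and $r^2\equiv16\pmod{33}$, so $r=\pm4$ and $n\equiv25$ or $29\pmod{33}$. Thus $d\ge-33\varepsilon_n$, which is the required bound. The graphs attaining it were given in Section~\ref{upper}.
\end{proof}

\end{document}
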